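\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\def\rr{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\mm{\mathfrak{m}}
\def\II{\mathrm{II}}
\def\ve{\varepsilon}

\begin{document}

\title{On the Riemannian Penrose inequality with a cosmological constant in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riemannian Penrose inequality says that $m\geq\frac12\rho^{n-2}$ for an asymptotically flat manifold of nonnegative scalar curvature whose outer minimizing horizon has area radius $\rho$. With a negative cosmological constant the conjectured bound is $m\geq\frac12(\rho^{n-2}+\kappa^2\rho^n)$, which was recently obtained in dimension three. We prove it in every dimension $n\geq3$, with sharp additional terms for an electric charge $|q|\leq\rho^{n-2}$ and for the mean curvature of the boundary. The proof is a reduction to the asymptotically flat spacetime Penrose inequality. By a separate argument we strengthen the asymptotically flat Riemannian inequality to allow charged matter in every dimension.
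\end{abstract}

\section{Introduction}

The Penrose inequality predicts that an isolated gravitating system is at least as massive as a static black hole with the same horizon area. For time-symmetric data without a cosmological constant, it was proved in dimension three by G.~Huisken and T.~Ilmanen \cite{HI} (connected horizon) and H.~Bray \cite{Bray} (any horizon). H.~Bray and D.~Lee \cite{BL} reached dimensions less than 8, and Y.~Bi and J.~Zhu \cite{BZ} all dimensions. Recent preprints of OpenAI remove the time symmetry \cite{Oa} and add a source-free electric field \cite{Ob,Oc}. Our subject is the same problem with a negative cosmological constant. We begin with the definitions.

\begin{defin}
Let $n\geq3$. An \emph{exterior} is a connected Riemannian manifold $(M^n,g)$ with nonempty compact boundary $\Sigma$, in which the complement of a compact set is diffeomorphic to $\{x\in\rr^n: r=|x|>r_0\}$. Normals $\nu$ point toward infinity, and $H$ is the mean curvature with respect to $\nu$. An \emph{outer domain} is a smooth closed domain $D\subset M$ with bounded complement. The \emph{enclosing area} $A$ and \emph{enclosing radius} $\rho$ are given by
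$$A=\omega\rho^{n-1}=\inf_D|\partial D|,$$
where $\omega$ is the area of the unit sphere $(S^{n-1},\sigma)$, and any part of $\partial D$ lying on $\Sigma$ is counted. We call $\Sigma$ an \emph{outer minimizing horizon} if $H=0$ and $|\Sigma|=A$.
\end{defin}

An exterior is \emph{asymptotically flat} if $\partial^j(g-\delta)=O(r^{-\tau-j})$ for $j\leq2$ and some $\tau>(n-2)/2$, and its scalar curvature $R_g$ is $O(r^{-\tau'})$ for some $\tau'>n$. Its ADM mass is
$$m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu_j .$$

\begin{thm}[Riemannian Penrose inequality \cite{BL,BZ}]\label{rpi}
An asymptotically flat exterior with $R_g\geq0$, bounded by an outer minimizing horizon, satisfies $m\geq\frac12\rho^{n-2}$.
\end{thm}

\begin{defin}
Let $b=(1+r^2)^{-1}dr^2+r^2\sigma$ be the hyperbolic metric. An exterior is \emph{asymptotically hyperbolic} if $e=g-b$ is $O(r^{-\tau})$ in $C^{2,\alpha}$ on unit balls of $b$ for some $\tau>n/2$, and $r(R_g+n(n-1))$ is integrable. With $V_0=\sqrt{1+r^2}$ and $V_i=x_i$, its \emph{mass vector} is
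\begin{equation}\label{massdef}
p_a=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}\big[V_a(\dv e-d\tr e)+(\tr e)\,dV_a-e(\nabla V_a,\cdot)\big](\nu),
\end{equation}
computed with respect to $b$. Composing the chart with an isometry of $b$ acts on $p$ by the corresponding Lorentz transformation \cite{CH,Wang}. If $p$ is future timelike, the \emph{mass} is $m=(p_0^2-\sum p_i^2)^{1/2}$. For $\kappa>0$, we say that $g$ is asymptotically hyperbolic \emph{of curvature $-\kappa^2$} if $\kappa^2g$ is asymptotically hyperbolic, and we put $m(g)=\kappa^{2-n}m(\kappa^2g)$.
\end{defin}

Penrose inequalities in this setting were proposed by G.~Gibbons \cite{Gib}, X.~Wang \cite{Wang}, and H.~Bray and P.~Chru\'sciel \cite{BC}. They were verified for certain graphs \cite{DGS13,dLG} and for perturbations of the model \cite{Amb}, while A.~Neves \cite{Nev} showed that the direct argument by inverse mean curvature flow fails. OpenAI \cite{Od} recently proved the case $n=3$ of the following theorem. We establish it for all $n$.

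\begin{thm}[Riemannian Penrose inequality with a cosmological constant]\label{simple}
Let $(M^n,g)$, $n\geq3$, be an orientable exterior that is asymptotically hyperbolic of curvature $-\kappa^2$. If $R_g\geq-n(n-1)\kappa^2$ and the boundary is an outer minimizing horizon (with any number of components), then the mass vector is future timelike and
$$m\geq\tfrac12\left(\rho^{n-2}+\kappa^2\rho^n\right).$$
\end{thm}

Theorem \ref{rpi} is the endpoint $\kappa=0$ of this family. The proof also accommodates a boundary that is not minimal, and an electric field $E$ with \emph{charge} $q=\omega^{-1}\lim_{r\to\infty}\int_{S_r}\langle E,\nu\rangle$. What we actually prove is the following.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\geq3$, be an orientable exterior that is asymptotically hyperbolic of curvature $-\kappa^2$. Let $E$ be a vector field with $\dv E=0$ and $|E|=O(r^{1-n})$, and let $0\leq h\leq\kappa$ be a constant. Suppose that
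$$R_g\geq-n(n-1)\kappa^2+(n-1)(n-2)|E|^2,\qquad H\leq(n-1)h\ \text{ on }\Sigma .$$
If $|q|\leq\rho^{n-2}$, then the mass vector is future timelike and
\begin{equation}\label{maineq}
m\geq\frac12\left(\rho^{n-2}+(\kappa^2-h^2)\rho^n+\frac{q^2}{\rho^{n-2}}\right).
\end{equation}
\end{thm}

The bound is attained for every admissible $(\rho,h,q)$. Indeed, let $m$ be the right side of (\ref{maineq}), and take the part $r\geq\rho$ of the Reissner--Nordstr\"om--anti-de Sitter metric
$$\left(1+\kappa^2r^2-2mr^{2-n}+q^2r^{4-2n}\right)^{-1}dr^2+r^2\sigma,\qquad E=qr^{1-n}\nu .$$
The case $h=\kappa$, $E=0$ is the form of the conjecture with boundary $H=(n-1)\kappa$ considered in \cite{Wang}. To our knowledge, Theorem \ref{main} is new for every $n\geq4$, and with charge it is new for $n=3$ as well.

When $\kappa=0$ we can also allow the field to have sources. This strengthens the inequality of Theorem \ref{rpi} in its original setting.

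\begin{thm}\label{matter}
Let $(M^n,g)$, $n\geq3$, be an asymptotically flat exterior with $H\leq0$ on $\Sigma$, and let $E$ be a vector field with
$$R_g\geq(n-1)(n-2)|E|^2+2(n-1)|\dv E| .$$
Then $m\geq|q|$, and if $|q|\leq\rho^{n-2}$ then $m\geq\frac12(\rho^{n-2}+q^2\rho^{2-n})$.
\end{thm}

For $\dv E=0$ this is due to M.~Khuri, G.~Weinstein and S.~Yamada when $n=3$ \cite{KWY17}, and to OpenAI when $n\geq4$ \cite{Oc}. For $n=3$ and compactly supported sources see \cite{KWY15}, and see \cite{McC} for the need for the divergence term.

Theorems \ref{simple} and \ref{main} use the spacetime Penrose inequality of \cite{Oa}, and for $q\neq0$ its charged form \cite{Ob,Oc}. These are recent preprints, which we quote without reproving. Our reduction to them (Theorem \ref{reduction}) does not depend on them, and neither does Theorem \ref{matter}.

Two questions are not settled here. We do not classify the cases of equality. Also, some restriction on $q$ is necessary even when $\kappa=0$ \cite{WY}, but for $\kappa>0$ the model horizons exist up to $q^2=\rho^{2n-4}(1+\frac n{n-2}\kappa^2\rho^2)$, and our method stops at $|q|=\rho^{n-2}$.

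\section{Overview of proof}

By scaling we may take $\kappa=1$. The idea is to equip a large compact part of $M$ with an artificial second fundamental form, and then to continue it as an asymptotically flat initial data set.

\begin{defin}
An \emph{initial data set} $(M,g,k,E)$ consists of a Riemannian manifold, a symmetric 2-tensor $k$, and a divergence-free vector field $E$. Put $\pi=(\tr k)g-k$ and
$$2\mu=R_g+(\tr k)^2-|k|^2,\qquad J=-\dv\pi .$$
The \emph{energy condition} is $\mu-|J|\geq\frac12(n-1)(n-2)|E|^2$. The data are \emph{strongly asymptotically flat} if $g-\delta=O(r^{2-n})$ and $k,E=O(r^{1-n})$, each derivative of any order gains a factor $r^{-1}$, and $\mu,J=O(r^{2-2n})$. The ADM mass of $g$ is then called the \emph{energy} $\EE$.
\end{defin}

We will often use the identities
\begin{equation}\label{pi}
\tr_Sk=\pi(\nu,\nu),\qquad (\tr k)^2-|k|^2=\frac{(\tr\pi)^2}{n-1}-|\pi|^2,
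\end{equation}
where $S$ is any hypersurface with unit normal $\nu$. Whenever we alter a metric, we keep the closed form $\iota_E\,dV$ fixed. Thus $E$ remains divergence-free and has the same charge.

Here is the special case of the spacetime Penrose inequality that we need.

\begin{thm}\label{spacetime}
Let $(M^n,g,k,E)$, $n\geq3$, be strongly asymptotically flat data on an orientable exterior. Assume the energy condition, $\rho>0$, and $H+\tr_\Sigma k\leq0$ on $\Sigma$.
\begin{itemize}
\item[(a)] {\rm \cite[Theorem 1.3 and Corollary 1.4]{Oa}} $\EE\geq\frac12\rho^{n-2}$.
\item[(b)] {\rm (\cite{Ob} for $n=3$, \cite{Oc} for $n\geq4$)} If $|q|<\rho^{n-2}$, then $\EE\geq\frac12(\rho^{n-2}+q^2\rho^{2-n})$.
\end{itemize}
\end{thm}

Most of the paper is devoted to the next statement.

\begin{thm}\label{reduction}
Let $(M,g,E)$ satisfy the hypotheses of Theorem \ref{main} with $\kappa=1$, with no restriction on $q$. For each $\epsilon\in(0,1)$ there are strongly asymptotically flat data on an exterior diffeomorphic to $M$ that satisfy the energy condition and $H+\tr_\Sigma k\leq0$, and whose energy, enclosing radius and charge satisfy
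$$\EE\leq p_0-\tfrac12(1-h^2)\rho^n+\epsilon,\qquad \tilde\rho\geq\rho-\epsilon,\qquad |\tilde q-q|\leq\epsilon .$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\rho>0$, since every $\partial D$ must cut across a fixed tube that runs from $\Sigma$ to infinity without narrowing. If $q=0$ we discard $E$ and use part (a) of Theorem \ref{spacetime}. Otherwise we use part (b). Replacing $E$ by $tE$ and letting $t\uparrow1$ at the end, we may assume $|q|<\rho^{n-2}$. Apply Theorem \ref{spacetime} to the data of Theorem \ref{reduction} and let $\epsilon\to0$. Since $x+q^2/x$ is increasing for $x\geq|q|$, we obtain (\ref{maineq}) with $p_0$ in place of $m$.

The hypotheses are unaffected when the chart is composed with an isometry of $b$. So every Lorentz transform of $p$ has time component at least the positive right side of (\ref{maineq}). Hence $p$ is future timelike, and we may choose a chart in which $p_0=m$.
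\end{proof}

The model case shows where the term $\rho^n$ comes from. The Schwarzschild--anti-de Sitter exterior with horizon radius $\rho$ embeds as a slice of the Schwarzschild spacetime of mass $m-\frac12\rho^n$. The tangential eigenvalues of its second fundamental form are $(1-|Y|^{n/(n-1)})^{1/2}$, where $Y=(\rho/r)^{n-1}\nu$ is a divergence-free field with $|Y|\leq1$ and flux $A$. In general we obtain $Y$ from an equation of minimal surface type, and we take $\pi$ to be the stress tensor of that equation.

A nonlinear potential whose stress accounts for the term $\rho^3$ appears in the three-dimensional proof \cite{Od}, as does the attachment of an asymptotically flat end (see also \cite{Oe}). That proof continues with a coupled graph system and an area comparison by inverse mean curvature flow in dimension three. Here we use a nondegenerate equation that works for all $n$ and $h$, and we produce smooth initial data from a sup bound on $Y$ alone. Neither of those further steps is then needed.

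All comparisons of enclosing areas will come from one observation.

\begin{lem}\label{area}
Let $\Theta:\tilde M\to M$ be a $\Lambda$-Lipschitz map between exteriors, which takes a large coordinate sphere homeomorphically onto the boundary of an outer domain. Then $\rho\leq\Lambda\tilde\rho$.
\end{lem}

\begin{proof}
If $\tilde D$ is an outer domain, the push-forward of $\partial\tilde D$ is a mod 2 cycle homologous to a large sphere in $M$. It therefore bounds a set of finite perimeter with bounded complement. Approximating that set by outer domains gives $A\leq\Lambda^{n-1}|\partial\tilde D|$.
\end{proof}

\section{Reduction to an asymptotically flat end}

We state four lemmas and deduce Theorem \ref{reduction} from them. Their proofs occupy the following four sections. We write $\avg$ for the mean value over $(S^{n-1},\sigma)$. The first lemma improves the asymptotics.

\begin{lem}\label{density}
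For each $\epsilon\in(0,1)$ there is a metric $g'$ with $(1-\epsilon)g\leq g'\leq(1+\epsilon)g$, such that $g'$ and $(1-\epsilon)E$ satisfy the hypotheses of Theorem \ref{reduction} with the same $h$, and the following holds. The end is foliated by the level spheres $S_r$ of a function $r$ with $|\nabla r|^2=1+r^2$, and
\begin{equation}\label{asym}
g'|_{S_r}=r^2\big(\sigma+O(r^{-n})\big),\qquad H=(n-1)\big(\sqrt{1+r^{-2}}-\mm\, r^{-n}+O(r^{-n-1})\big).
\end{equation}
The first estimate holds in $C^2(S^{n-1})$, and $\mm$ is a smooth function on $S^{n-1}$ with $|\avg\mm-p_0(g)|<\epsilon$.
\end{lem}

So we may assume that $g$ itself satisfies (\ref{asym}), and prove Theorem \ref{reduction} with $\avg\mm$ in place of $p_0$. Let $M_R$ be the region between $\Sigma$ and $S_R$. The next lemma is the heart of the proof.

\begin{lem}\label{stress}
For all large $R$ there is a smooth symmetric 2-tensor $k$ on $M_R$ with these properties.
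\begin{itemize}
\item $J=0$ and $(\tr k)^2-|k|^2>n(n-1)$.
\item $\tr_\Sigma k\geq(n-1)h$.
\item On $S_R$ the form $k(\nu,\cdot)$ vanishes on tangent vectors, and
$$\tr_{S_R}k=(n-1)\big(1-\tfrac12y+O(R^{-n-1})\big),$$
where $y$ is a smooth function with $0\leq R^ny\leq C$ and $\avg(R^ny)\geq(1-h^2)\rho^n-o(1)$.
\end{itemize}
The constants are independent of $R$.
\end{lem}

We have no uniform bounds on the derivatives of $y$, so the new end must be built from sup bounds.

\begin{lem}\label{extension}
Fix $C_0$, and let $\ve$ be small. Let $\bar\sigma$ be a smooth metric on $S^{n-1}$ with $\delta=\|\bar\sigma-\sigma\|_{C^2}\leq\ve$, and let $a,\Pi_1,e_1$ be smooth functions bounded in absolute value by $C_0\ve$. There are strongly asymptotically flat data on $[1,\infty)\times S^{n-1}$ that satisfy the energy condition strictly, and whose boundary $S$ has metric $\bar\sigma$ and
$$H=(n-1)(1-a),\qquad \tr_Sk=\Pi_1,\qquad k(\nu,\cdot)|_{TS}=0,\qquad \langle E,\nu\rangle=e_1 .$$
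The projection onto $S$ is 1-Lipschitz, and $|\EE-\avg a|\leq C(\ve^2+\delta)$ with $C=C(n,C_0)$.
\end{lem}

The two pieces will meet at a large hyperbolic angle $\beta$. Write $\theta^\pm=H\pm\tr_Sk$.

\begin{lem}\label{gluing}
Let two initial data sets satisfying the energy condition meet along a closed hypersurface $S$, with $\nu$ pointing from the inner one to the outer one. Suppose that along $S$ the induced metrics agree, the values of $\langle E,\nu\rangle$ agree, both energy conditions are strict, and $k(\nu,\cdot)|_{TS}=0$ on both sides. Suppose also that for some constant $\beta$,
\begin{equation}\label{crease}
e^{-\beta}\theta^+_{\rm in}>\theta^+_{\rm out},\qquad e^{\beta}\theta^-_{\rm in}>\theta^-_{\rm out}.
\end{equation}
Then one can insert a collar at $S$ and alter the data near it to obtain smooth data satisfying the energy condition. The map collapsing the collar has Lipschitz constant as close to 1 as we wish. If $k$, $E$ and $\beta$ vanish, then $k$ and $E$ vanish for the new data.
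\end{lem}

\begin{proof}[Proof of Theorem \ref{reduction}]
Give $M_R$ the tensor $k$ of Lemma \ref{stress}. The energy condition holds strictly, and $H\leq\tr_\Sigma k$ on $\Sigma$. Put
$$\ve=R^{2-n},\qquad \mm_R=\mm-\tfrac12R^ny,\qquad e^{\pm\beta}=\sqrt{1+R^2}\pm R .$$
The functions $\mm_R$ are bounded independently of $R$. On $S_R$, (\ref{asym}) gives
\begin{align*}
\theta^+_{\rm in}&=(n-1)\big(\sqrt{1+R^{-2}}+1+O(R^{-n})\big),\\
\theta^-_{\rm in}&=(n-1)\big(\sqrt{1+R^{-2}}-1-\mm_RR^{-n}+O(R^{-n-1})\big).
\end{align*}
Since $\sqrt{1+R^{-2}}\pm1=e^{\pm\beta}/R$ and $e^\beta=2R+O(R^{-1})$, it follows that
$$e^{-\beta}\theta^+_{\rm in}=\frac{n-1}R\big(1+O(\ve/R)\big),\qquad e^{\beta}\theta^-_{\rm in}=\frac{n-1}R\big(1-2\mm_R\ve+O(\ve/R)\big).$$
Apply Lemma \ref{extension} with
$$\bar\sigma=R^{-2}g|_{S_R},\quad a=(\mm_R+R^{-1/2})\ve,\quad \Pi_1=(n-1)\mm_R\ve,\quad e_1=R\langle E,\nu\rangle .$$
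Here $\delta=O(R^{-n})=o(\ve)$ and $e_1=O(\ve)$. Multiply all lengths in the resulting end by $R$. Its boundary metric and normal electric field now match those of $S_R$, and
$$\theta^+_{\rm out}=\frac{n-1}R\big(1-R^{-1/2}\ve\big),\qquad \theta^-_{\rm out}=\frac{n-1}R\big(1-2\mm_R\ve-R^{-1/2}\ve\big).$$
Thus (\ref{crease}) holds for large $R$, and Lemma \ref{gluing} produces smooth data. Their energy is
$$\EE=R^{n-2}\big(\avg a+o(\ve)\big)=\avg\mm_R+o(1)\leq\avg\mm-\tfrac12(1-h^2)\rho^n+o(1).$$
The charge is unchanged. Collapsing the collar and projecting the new end onto $S_R$, we get $\tilde\rho\geq\rho-\epsilon$ from Lemma \ref{area}. Finally, replace $k$ by $-k$. This preserves the energy condition and gives $H+\tr_\Sigma k\leq0$.
\end{proof}

\section{Proof of Lemma \ref{stress}}

Let $\ell=n/(n-1)$ and $\eta=R^{-n-1}$. For $|z|\leq1$ define
$$y(z)=(1-h^2)\big[(z^2+\eta^2)^{\ell/2}-\eta^\ell\big]+\eta\big(1-\sqrt{1-z^2}\big),\qquad G(z)=(n-1)\sqrt{1+\eta-y(z)} .$$
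The function $y$ is even, and $y''>0$. For $0\leq z<1$ we have
\begin{equation}\label{yprop}
zy'\geq\ell y,\qquad (1-h^2)(z^\ell-\eta^\ell)\leq y\leq(1-h^2)z^\ell+\eta .
\end{equation}
To see the first inequality, note that $z\frac d{dz}-\ell$ takes the square bracket to $\ell\eta^\ell-\ell\eta^2(z^2+\eta^2)^{\ell/2-1}\geq0$, and that $z^2/\sqrt{1-z^2}\geq2(1-\sqrt{1-z^2})$. The upper bound uses the strict subadditivity of $t^{\ell/2}$. It shows that $G\geq(n-1)h$ and $G(1)>0$.

Since $G''<0$, the function $s=-G'(z)$ is an odd diffeomorphism from $(-1,1)$ onto $\rr$. Let $z(s)$ be its inverse. Near $z=1$, the product $s\sqrt{1-z^2}$ is a smooth positive function of $\sqrt{1-z^2}$. Hence for large $s$,
\begin{equation}\label{larges}
z(s)=Z(1/s),\qquad Z\text{ smooth near }0,\qquad Z(t)=1-c_0t^2+O(t^3),\quad c_0>0 .
\end{equation}
Put $F(s)=G(z(s))+sz(s)$, so that $F'=z$. For a function $\phi$ we write
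$$s=|\nabla\phi|,\qquad Y=z(s)\,\nabla\phi/s .$$
Because $z$ is odd, $Y$ depends smoothly on $\nabla\phi$, and the equation $\dv Y=0$ is elliptic.

Enlarge $M_R$ to a manifold $W$ by attaching a thin collar behind $\Sigma$, with new boundary $\Sigma'$. No curvature condition is imposed in the collar. We may therefore extend $g$ so that $\Sigma'$ is strictly mean convex for the outward normal of $W$, and so that the projection of the collar onto $\Sigma$ has Lipschitz constant close to 1. By Lemma \ref{area}, we may arrange that every hypersurface separating $\Sigma'$ from $S_R$ has area at least $(1-1/R)A$.

\begin{claim}
For every $L>0$, the equation $\dv Y=0$ has a smooth solution on $W$ with $\phi=0$ on $\Sigma'$ and $\phi=L$ on $S_R$.
\end{claim}

By the standard theory of divergence form equations \cite[Chapters 11 and 13]{GT}, it suffices to bound solutions in $C^1$, uniformly for bounded $L$. We have $0\leq\phi\leq L$. The distance $d$ to $\partial W$ satisfies $\Delta d<0$ near $\partial W$, so every positive multiple of $d$ is a supersolution there. A large multiple dominates $\phi$ near $\Sigma'$ and $L-\phi$ near $S_R$. This bounds $s$ on $\partial W$.

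Where $s>0$, the equation reads $a^{ij}\phi_{ij}=0$, with
$$a^{ij}=g^{ij}-(1-\lambda)\phi^i\phi^j/s^2,\qquad \lambda=sz'/z .$$
Suppose that $\log s+K\phi$ has an interior maximum at a point where $s$ is large, so that $\lambda\leq1$. Choose an orthonormal frame with first vector $\nabla\phi/s$. At this point $\phi_{11}=-Ks^2$, and $\phi_{1j}=0$ for $j>1$. Differentiating the equation in the first direction gives $a^{ij}\phi_{ij1}=-\lambda'\phi_{11}^2$. Commuting derivatives, we get $a^{ij}s_{ij}\geq-\lambda'\phi_{11}^2-Cs$, where $C$ depends only on the curvature of $W$. Therefore
$$0\geq a^{ij}(\log s+K\phi)_{ij}\geq-(s\lambda'+\lambda)\frac{\phi_{11}^2}{s^2}-C=-K^2s^2(s\lambda)'-C .$$
By (\ref{larges}), $s^2(s\lambda)'=(Z'/Z)'(1/s)\to-2c_0$ as $s\to\infty$. If we take $c_0K^2>C$, then $s$ is bounded at an interior maximum, and hence everywhere. This proves the claim.

\begin{claim}
If $L$ is large, then on $S_R$ we have $\int_{S_R}|Y|\geq(1-2/R)A$ and $|Y|\leq CR^{1-n}$, with $C$ independent of $R$.
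\end{claim}

On $S_R$ the field $Y$ is a nonnegative multiple of $\nu$. The function $s(1-z(s))$ is bounded by (\ref{larges}). The divergence theorem and the co-area formula give
$$L\int_{S_R}|Y|=\int_Wsz(s)\geq\int_W|\nabla\phi|-C_R\geq L(1-1/R)A-C_R,$$
with $C_R$ independent of $L$. This proves the first assertion.

For the second, put
$$\zeta(r)=\frac{R_0^{n-1}+R_0^{n-2}}{r^{n-1}+r^{n-2}},\qquad r\geq R_0 .$$
If $R_0$ is a large fixed number, then by (\ref{asym}),
$$\dv(\zeta\nu)=\zeta\left(\frac{\sqrt{1+r^2}}{r(r+1)}+O(r^{-n})\right)>0 .$$
Define $\psi(r)$ on $(R_0,R]$ by $\psi(R)=L$ and $z(\sqrt{1+r^2}\,\psi')=\zeta$. Then $\psi$ is a strict subsolution. By (\ref{larges}), $\psi'$ is comparable to $(r-R_0)^{-1/2}$ near $R_0$. So $\psi$ extends continuously to $R_0$, with infinite slope there. The maximum of $\psi-\phi$ on $\{R_0\leq r\leq R\}$ can lie neither on $S_{R_0}$ nor in the interior. Thus $\psi\leq\phi$, with equality on $S_R$, and $|Y|\leq\zeta(R)$ on $S_R$. This proves the claim.

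Fix such an $L$, and define on $M_R$
$$\pi=F(s)\,g-Y^\flat\otimes d\phi,\qquad k=\frac{\tr\pi}{n-1}\,g-\pi .$$
These tensors are smooth and symmetric, and $\pi=(\tr k)g-k$. Since $F'=z$,
$$\dv\pi=d\big(F(s)\big)-\nabla^2\phi(Y,\cdot)-(\dv Y)\,d\phi=0 .$$
The eigenvalue of $\pi$ along $\nabla\phi$ is $G=G(|Y|)$, and the others equal $F=G-zG'\geq G$. By (\ref{pi}) and (\ref{yprop}),
\begin{align*}
(\tr k)^2-|k|^2&=2GF-\frac{n-2}{n-1}G^2=\frac n{n-1}G^2-z(G^2)'\\
&=n(n-1)(1+\eta-y)+(n-1)^2zy'\geq n(n-1)(1+\eta).
\end{align*}
Also $\tr_\Sigma k=\pi(\nu,\nu)\geq G\geq(n-1)h$.

On $S_R$ the normal is an eigenvector of $k$, and $\tr_{S_R}k=G$. Put $y=y(|Y|)$ there. The second claim and (\ref{yprop}) give $0\leq y\leq CR^{-n}$, and the stated expansion of $\tr_{S_R}k$ follows. Finally, by Jensen's inequality,
$$\frac1{|S_R|}\int_{S_R}y\geq(1-h^2)\left[\left(\frac{(1-2/R)A}{|S_R|}\right)^\ell-\eta^\ell\right]=\big((1-h^2)\rho^n-o(1)\big)R^{-n}.$$
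By (\ref{asym}), the left side is $(1+o(1))\avg y$. \qed

\section{Proof of Lemma \ref{extension}}

We adapt the quasi-spherical construction of R.~Bartnik \cite{Bar}, as used by Y.~Shi and L.-F.~Tam \cite{ST}. Let $\chi(t)$ be a cutoff equal to 1 near $t=1$ and to 0 for $t\geq2$. Set
$$\gamma_t=t^2\big(\sigma+\chi(t)(\bar\sigma-\sigma)\big),\qquad g=u^2dt^2+\gamma_t,$$
with $u>0$ to be found. For small $\ve$ the metrics $\gamma_t$ increase with $t$, so the projection onto $S$ is 1-Lipschitz.

Extend $\Pi_1$ and $e_1$ to functions $\Pi$ and $e$ by requiring that $\Pi\,dA_{\gamma_t}$ and $e\,dA_{\gamma_t}$ be independent of $t$. With $\nu=u^{-1}\partial_t$, put
$$\pi=\Pi\,\nu^\flat\otimes\nu^\flat,\qquad k=\frac{\Pi}{n-1}\,g-\pi,\qquad E=e\,\nu .$$
Then $\dv E=0$ and $\dv\pi=\Pi\,\nabla_\nu\nu^\flat$. If $D$ denotes the gradient on the spheres, this gives
$$2|J|=2|\Pi|\frac{|Du|}u\leq\Pi^2+\frac{|Du|^2}{u^2},\qquad 2\mu\geq R_g-\Pi^2 .$$
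Choose $K=K(n,C_0)$ with $2\Pi^2+(n-1)(n-2)e^2<K\ve^2t^{2-2n}$. The strict energy condition then follows from the equation
\begin{equation}\label{prescribe}
R_g=u^{-2}|Du|^2+K\ve^2t^{2-2n}.
\end{equation}

Let $\bar H=\frac12\tr\partial_t\gamma$ and $B=2\partial_t\bar H+\bar H^2+\frac14|\partial_t\gamma|^2$. The spheres have mean curvature $\bar H/u$, and
$$R_g=R_\gamma-2u^{-1}\Delta_\gamma u+2\bar Hu^{-3}\partial_tu-Bu^{-2}.$$
In terms of $w=u^{-1/2}$, equation (\ref{prescribe}) becomes the parabolic equation
$$4\bar H\,\partial_tw=-\tfrac43\Delta_\gamma(w^{-3})-Bw+\big(R_\gamma-K\ve^2t^{2-2n}\big)w^{-3}.$$
We solve it with $w=\sqrt{1-a}$ at $t=1$, which gives the required boundary mean curvature.

For $t\geq2$ we have $\bar H=(n-1)/t$ and $B=R_\gamma=(n-1)(n-2)/t^2$. For $t\leq2$ the same formulas hold up to $O(\delta)$. So while $|w-1|\leq\frac12$, the function $\xi=t^{n-2}(w-1)$ satisfies
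\begin{equation}\label{xi}
\partial_t\xi=-\frac{t^{n-2}}{3\bar H}\Delta_\gamma(w^{-3})+O\big((\xi^2+\ve^2)t^{1-n}+\delta\,\mathbf 1_{t\leq2}\big).
\end{equation}
The first term on the right is nonpositive at a spatial maximum of $\xi$ and nonnegative at a minimum. Since $t^{1-n}$ is integrable, the maximum principle gives $|\xi|\leq C\ve$ for small $\ve$. The equation thus stays uniformly parabolic in the variable $\log t$, and the solution exists for all $t$ \cite{LSU}. Interior estimates show that all derivatives of $w-1$ in $\log t$ and the angular variables are $O(t^{2-n})$. Hence the data are strongly asymptotically flat.

Now average (\ref{xi}) over the round sphere. The Laplacian contributes nothing for $t\geq2$. For $t\leq2$ it contributes $O(\ve\delta)$, as we see by writing it as $\Delta_\gamma(w^{-3}-1)$ and integrating by parts twice. Therefore
$$\lim_{t\to\infty}\avg\xi=-\tfrac12\avg a+O(\ve^2+\delta).$$
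For $t\geq2$, $g$ differs from the Euclidean metric by $(u^2-1)dt^2$, and the ADM integrand equals $(n-1)(u^2-1)/t$. Thus
$$\EE=\tfrac12\lim t^{n-2}\avg(u^2-1)=-2\lim\avg\xi=\avg a+O(\ve^2+\delta).\qed$$

\section{Proof of Lemma \ref{gluing}}

The statement is a relative of P.~Miao's smoothing of corners \cite{Miao}, and (\ref{crease}) is a crease condition of the kind studied in \cite{KKL}. In Gaussian coordinates write $g=ds^2+\gamma_s$ and $\II=\frac12\partial_s\gamma_s$. Let $k^T$ be the tangential part of $k$, let $P=\tr_\gamma k^T$, and let $\varpi=k(\partial_s,\cdot)|_{TS}$. Then
\begin{equation}\label{constraints}
\begin{aligned}
\mu&=-\partial_sH+k_{ss}P+\tfrac12\big(R_\gamma-H^2-|\II|^2+P^2-|k^T|^2\big)-|\varpi|^2,\\
J(\partial_s)&=-\partial_sP+k_{ss}H-\langle\II,k^T\rangle+\dv_\gamma\varpi,\\
J|_{TS}&=\partial_s\varpi+H\varpi+\dv_\gamma k^T-d(P+k_{ss}).
\end{aligned}
\end{equation}
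Put $\chi^\pm=\II\pm k^T$. On the collar $S\times[0,\delta]$, with $t=s/\delta$, we prescribe
$$\chi^\pm=e^{\mp\beta t}\big[(1-t)\chi^\pm_{\rm in}+te^{\pm\beta}\chi^\pm_{\rm out}\big],\qquad k_{ss}=-\beta/\delta,\qquad\varpi=0 .$$
This determines $k$, and it determines $\gamma_s$ by integration from the common boundary metric $\gamma_0$. We have $\gamma_s=\gamma_0+O(\delta)$, together with all tangential derivatives. Extend $\iota_E\,dV$ over the collar by pulling back its restriction to $S$.

As $\delta\to0$, $E$ and $J|_{TS}$ stay bounded, while (\ref{constraints}) gives
$$\mu\pm J(\partial_s)=-\partial_s\theta^\pm\pm k_{ss}\theta^\pm+O(1)=\frac{e^{\mp\beta t}}\delta\big(\theta^\pm_{\rm in}-e^{\pm\beta}\theta^\pm_{\rm out}\big)+O(1).$$
By (\ref{crease}), the energy condition holds strictly in the collar for small $\delta$.

To match the metrics at $s=\delta$, add $\gamma_\delta-\gamma_0$ to the outer metric, multiplied by a fixed cutoff that equals 1 near $S$. This change is $O(\delta)$ in $C^2$. It preserves the strict energy condition, and it leaves the tensor $\II$ at $S$ unchanged.

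Now fix $\delta$. The data are piecewise smooth. At the two seams $\gamma_s$ is $C^1$, and $k^T$, $\varpi$ and $\langle E,\nu\rangle$ are continuous. Near a seam, $\iota_E\,dV$ is the pullback of its restriction to the seam plus $d\alpha$, where $\alpha=\int\iota_{\partial_s}\iota_E\,dV\,ds$ is Lipschitz. Mollify $\gamma_s$, $k$ and $\alpha$ in $s$, and patch the results to the original tensors with a fixed cutoff equal to 1 near the seam. Away from the seam the new data converge smoothly to the old.

Near the seam, the only discontinuous quantities in (\ref{constraints}) are $\partial_sH$, $\partial_sP$, $\partial_s\varpi$, $k_{ss}$ and $dk_{ss}$. They enter linearly, with continuous coefficients, and $E$ depends on $d\alpha$ in the same way. So the new triple $(\mu,J,E)$ differs from the mollification of the old one by an error that tends to zero uniformly. The energy condition is convex in this triple and holds strictly on both sides. It is therefore preserved for a small mollification parameter. The remaining assertions are clear from the construction. \qed

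\section{Proof of Lemma \ref{density}}

The argument is of a familiar type (compare \cite{DGS14}), but we must keep track of the boundary and of the field. For a metric $g$ write $f_g=\frac{n-2}{4(n-1)}(R_g+n(n-1))$. Our hypothesis is $f_g\geq\frac14(n-2)^2|E|^2$. Choose $C_0$ so that $\frac14(n-2)^2|E|^2\leq C_0r^{2-2n}$ on the end. We may assume $\tau<n$, and we fix $\tau'\in(n/2,\tau)$.

Let $\chi_j=\chi(r/j)$ be a cutoff equal to 1 for $r\leq j$ and to 0 for $r\geq2j$, and put
$$g_j=\chi_jg+(1-\chi_j)b,\qquad \hat f=f_{g_j}-\chi_jf_g,\qquad T=C_0(1-\chi_j)r^{2-2n}.$$
Both $\hat f$ and $T$ vanish for $r\leq j$ and are $O(r^{-\tau})$ in $C^{0,\alpha}$. For large $j$, solve by exhaustion
$$-\Delta_{g_j}v+(n+\hat f)v=T-\hat f,\qquad \partial_\nu v=hv\ \text{ on }\Sigma,\qquad v\to0\ \text{ at infinity}.$$
The maximum principle gives $|v|\leq Cj^{-\tau}$. Since
$$(-\Delta_b+n)r^{-\tau'}=\big((n-\tau')(\tau'+1)+o(1)\big)r^{-\tau'},$$
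a multiple of $r^{-\tau'}$ is a barrier on the end. With Schauder estimates we get $v=O(j^{\tau'-\tau}r^{-\tau'})$ in $C^{2,\alpha}$.

Let $u=1+v$ and $g'=u^{4/(n-2)}g_j$. Then $g'\to g$ uniformly as $j\to\infty$, and
$$u^{\frac{n+2}{n-2}}f_{g'}=\chi_jf_gu+T+Q,\qquad Q=\tfrac{n(n-2)}4\big(u^{\frac{n+2}{n-2}}-u\big)-nv .$$
By convexity $0\leq Q\leq Cv^2$. So the curvature hypothesis holds for $g'$ and $(1-\epsilon)E$ when $j$ is large. On $\Sigma$, convexity also gives
$$H'=u^{-\frac n{n-2}}\Big(Hu+\tfrac{2(n-1)}{n-2}hv\Big)\leq(n-1)h\,u^{-\frac n{n-2}}\Big(1+\tfrac n{n-2}v\Big)\leq(n-1)h .$$

For $a=0$, the divergence of the 1-form in (\ref{massdef}) is $V_0(R_g+n(n-1))$, up to $V_0$ times terms quadratic in $e$ and its first two derivatives \cite{CH}. Hence $p_0(g')$ differs from the normalized flux through a fixed large sphere $S_s$ by at most
$$C\int_{r>s}r\,(f_g+r^{2-2n})+Cs^{n-2\tau'},$$
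uniformly in $j$. The same is true of $p_0(g)$. Letting $j\to\infty$ and then $s\to\infty$ shows that $p_0(g')\to p_0(g)$.

Fix a large $j$. For $r>2j$ we have $(-\Delta_b+n)v=C_0r^{2-2n}$. This equation has a radial solution of the form $r^{2-2n}$ times a power series in $r^{-2}$. After subtracting it and cutting off, we are left with the Green's potential of a compactly supported function on hyperbolic space. At large distance $d$, the Green's function of $-\Delta_b+n$ is $(\cosh d)^{-n}$ times a power series in $(\cosh d)^{-2}$. It follows that $r^nv$ is a smooth function of $(1/r,\theta)$ up to $1/r=0$, where $\theta\in S^{n-1}$. Call its boundary value $v_0$.

Direct calculation now shows that the coordinate spheres satisfy (\ref{asym}) with $\mm=\frac{2(n+1)}{n-2}v_0$, and that $p_0(g')=\avg\mm$.

It remains to make the spheres equidistant. Put $x=1/r$. The equation $|\nabla(\operatorname{arcsinh}r+\zeta)|_{g'}=1$ is
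$$-2\sqrt{1+x^2}\,\zeta_x+x\big((1+x^2)\zeta_x^2+|d_\theta\zeta|_\sigma^2\big)=x^{-1}\big(u^{\frac4{n-2}}-1\big).$$
It is noncharacteristic at $x=0$, so it has a smooth solution vanishing there, and this solution is $O(x^n)$. Take $\sinh(\operatorname{arcsinh}r+\zeta)$ as the new function $r$. Its level sets are graphs of height $O(r^{-n})$ over the coordinate spheres, with the same bound on angular derivatives. The Jacobi operator of a coordinate sphere in $b$ is $r^{-2}(\Delta_\sigma+n-1)$. So the mean curvature changes by $O(r^{-n-2})$, and (\ref{asym}) persists. \qed

\section{Proof of Theorem \ref{matter}}

We use Theorem \ref{rpi} in the following form: \emph{an asymptotically flat exterior with $R_g\geq0$ and $H<0$ on $\Sigma$ has $m\geq\frac12\rho^{n-2}$.} Indeed, the outermost minimizing enclosure of $\Sigma$ has area $A$ and avoids the barrier $\Sigma$, so it is locally area minimizing. For $n<8$ it is smooth and \cite[Theorem 1.4]{BL} applies. In general \cite[Theorem 1.2]{BZ} applies, since it allows such a boundary to be singular.

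We will show that for $0<c<1$,
\begin{equation}\label{linear}
m\geq\sqrt{1-c^2}\,|q|+\tfrac12c^2\rho^{n-2}.
\end{equation}
The theorem follows on letting $\sqrt{1-c^2}$ tend to 1 or to $|q|/\rho^{n-2}$. The plan is to spend the scalar curvature on a conformal factor that never falls below $c$.

Put $V=\frac{n-2}{4(n-1)}R_g$ and $X=\pm\frac{n-2}2E$, with the sign that makes the flux at infinity equal to $\frac{n-2}2\omega|q|$. Then $V\geq|X|^2+|\dv X|$. As in \cite{Bray}, double $M$ along $\Sigma$. Extend $V$ by reflection, and extend $X$ by minus its reflection, so that its normal component is continuous across $\Sigma$.

Fix $c_1\in(c,1)$ and $\epsilon>0$. Choose a smooth nondecreasing function $\vartheta$ that vanishes for $t\leq c$, equals $t$ for $t\geq c_1$, and satisfies $\vartheta(t)\leq t$ for $t\geq0$. Choose a compactly supported cutoff $\chi$ with $\int(1-\chi)V<\epsilon$. Minimizing the associated convex energy gives a solution on the double of
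$$\Delta w=\chi V\vartheta(w),\qquad c\leq w\leq1,$$
which tends to 1 in the original end and to $c$ in the other. Its even and odd parts solve Neumann and Dirichlet problems. So $w$ is smooth up to $\Sigma$ from each side, with matching normal derivatives. Near infinity $w$ is harmonic. If $(n-2)\omega\Gamma$ is the flux of $\nabla w$ in the original end, then $w^{4/(n-2)}g$ has mass $m-2\Gamma$.

\begin{claim}
$2\Gamma\geq\sqrt{1-c_1^2}\,|q|-C\epsilon$, where $C$ depends only on $n$.
\end{claim}

Let $f$ be a nondecreasing Lipschitz function that vanishes on $[0,c_1]$, and put $\Psi(t)=2\int_0^t\sqrt{sf(s)f'(s)}\,ds$. Then $\Psi(t)\leq tf(t)$, because $\Psi'\leq f+tf'$. Therefore
$$\dv\big(\Psi(w)X\big)\leq f'|\nabla w|^2+wf\,\big(|X|^2+|\dv X|\big)\leq\dv\big(f(w)\nabla w\big)+(1-\chi)Vwf .$$
Integrate over the double. Both vector fields vanish far out in the second end. In the first end $w-1=O(r^{2-n})$ and $|X|=O(r^{-n/2})$, so we obtain
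$$\tfrac{n-2}2\,\omega|q|\,\Psi(1)\leq f(1)\big((n-2)\omega\Gamma+\epsilon\big).$$
Take $f=\big(\sqrt{(t^2-c_1^2)_+}-\delta\big)_+$ and let $\delta\to0$. Then $f(1)\to\sqrt{1-c_1^2}$ and $\Psi(1)\to1-c_1^2$, which proves the claim.

Let $z>0$ be the function on $M$ that decays at infinity and satisfies $\partial_\nu z=-1$ on $\Sigma$ and $\Delta z=-\zeta$, where $\zeta\geq0$ is compactly supported and positive near $\Sigma$. Extend $z$ by reflection. For $\eta>0$, the metric $(w+\eta z)^{4/(n-2)}g$ has nonnegative scalar curvature on both sides of $\Sigma$, and positive scalar curvature along $\Sigma$. Since $H\leq0$, its mean curvatures satisfy $H_{\rm in}>H_{\rm out}$. Lemma \ref{gluing}, with $k$, $E$ and $\beta$ zero, yields a smooth metric of nonnegative scalar curvature and mass $m-2\Gamma+O(\eta)$.

Cut off the second end along a large sphere. This sphere has $H<0$ for the normal pointing toward the original end. Collapse the collar and fold the double onto $M$. Because $w+\eta z\geq c$, this map has Lipschitz constant at most $(1+\eta)c^{-2/(n-2)}$ if the collar is thin enough. Lemma \ref{area} and the Penrose inequality give, as $\eta\to0$,
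$$m-2\Gamma\geq\tfrac12c^2\rho^{n-2}.$$
Now apply the claim, and let $\epsilon\to0$ and $c_1\downarrow c$. This proves (\ref{linear}). \qed

\begin{thebibliography}{KWY17}

\bibitem[Amb15]{Amb} L.~Ambrozio. On perturbations of the Schwarzschild anti-de Sitter spaces of positive mass. {\em Comm. Math. Phys.} 337, 2015.

\bibitem[Bar93]{Bar} R.~Bartnik. Quasi-spherical metrics and prescribed scalar curvature. {\em J. Differential Geom.} 37, 1993.

\bibitem[BC04]{BC} H.~Bray and P.~Chru\'sciel. The Penrose inequality. In {\em The Einstein equations and the large scale behavior of gravitational fields}. Birkh\"auser, 2004.

\bibitem[BL09]{BL} H.~Bray and D.~Lee. On the Riemannian Penrose inequality in dimensions less than eight. {\em Duke Math. J.} 148, 2009.

\bibitem[Bra01]{Bray} H.~Bray. Proof of the Riemannian Penrose inequality using the positive mass theorem. {\em J. Differential Geom.} 59, 2001.

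\bibitem[BZ26]{BZ} Y.~Bi and J.~Zhu. Riemannian Penrose inequality in all dimensions. arXiv:2605.00680.

\bibitem[CH03]{CH} P.~Chru\'sciel and M.~Herzlich. The mass of asymptotically hyperbolic Riemannian manifolds. {\em Pacific J. Math.} 212, 2003.

\bibitem[DGS13]{DGS13} M.~Dahl, R.~Gicquaud, and A.~Sakovich. Penrose type inequalities for asymptotically hyperbolic graphs. {\em Ann. Henri Poincar\'e} 14, 2013.

\bibitem[DGS14]{DGS14} M.~Dahl, R.~Gicquaud, and A.~Sakovich. Asymptotically hyperbolic manifolds with small mass. {\em Comm. Math. Phys.} 325, 2014.

\bibitem[dLG16]{dLG} L.~de Lima and F.~Gir\~ao. An Alexandrov--Fenchel-type inequality in hyperbolic space with an application to a Penrose inequality. {\em Ann. Henri Poincar\'e} 17, 2016.

\bibitem[Gib99]{Gib} G.~Gibbons. Some comments on gravitational entropy and the inverse mean curvature flow. {\em Classical Quantum Gravity} 16, 1999.

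\bibitem[GT01]{GT} D.~Gilbarg and N.~Trudinger. {\em Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem[HI01]{HI} G.~Huisken and T.~Ilmanen. The inverse mean curvature flow and the Riemannian Penrose inequality. {\em J. Differential Geom.} 59, 2001.

\bibitem[KKL]{KKL} D.~Kazaras, M.~Khuri, and M.~Lin. The positive mass theorem for creased initial data. Preprint.

\bibitem[KWY15]{KWY15} M.~Khuri, G.~Weinstein, and S.~Yamada. Extensions of the charged Riemannian Penrose inequality. arXiv:1410.5027.

\bibitem[KWY17]{KWY17} M.~Khuri, G.~Weinstein, and S.~Yamada. Proof of the Riemannian Penrose inequality with charge for multiple black holes. {\em J. Differential Geom.} 106, 2017.

\bibitem[LSU68]{LSU} O.~Ladyzhenskaya, V.~Solonnikov, and N.~Ural'tseva. {\em Linear and quasilinear equations of parabolic type}. Amer. Math. Soc., 1968.

\bibitem[McC19]{McC} S.~McCormick. On the charged Riemannian Penrose inequality with charged matter. arXiv:1907.07967.

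\bibitem[Mia02]{Miao} P.~Miao. Positive mass theorem on manifolds admitting corners along a hypersurface. {\em Adv. Theor. Math. Phys.} 6, 2002.

\bibitem[Nev10]{Nev} A.~Neves. Insufficient convergence of inverse mean curvature flow on asymptotically hyperbolic manifolds. {\em J. Differential Geom.} 84, 2010.

\bibitem[Ope26a]{Oa} OpenAI. The spacetime Penrose inequality and enclosing area. Preprint, github.com/openai/math, September 2026.

\bibitem[Ope26b]{Ob} OpenAI. Spacetime Penrose inequalities: enclosing area, charge, and rigidity. Preprint, same repository, October 2026.

\bibitem[Ope26c]{Oc} OpenAI. A charged reduction of the spacetime Penrose inequality in spatial dimensions at least four. Preprint, same repository, October 2026.

\bibitem[Ope26d]{Od} OpenAI. The Penrose inequality for maximal asymptotically hyperbolic initial data. Preprint, same repository, October 2026.

\bibitem[Ope26e]{Oe} OpenAI. Area-controlled end replacement and the Bondi--Penrose inequality in the CKS class. Preprint, same repository, September 2026.

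\bibitem[ST02]{ST} Y.~Shi and L.-F.~Tam. Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature. {\em J. Differential Geom.} 62, 2002.

\bibitem[Wan01]{Wang} X.~Wang. The mass of asymptotically hyperbolic manifolds. {\em J. Differential Geom.} 57, 2001.

\bibitem[WY05]{WY} G.~Weinstein and S.~Yamada. On a Penrose inequality with charge. {\em Comm. Math. Phys.} 257, 2005.

\end{thebibliography}

\end{document}
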